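# A short proof of the approximation scheme for fair assortment planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Golrezaei and Susan gave a fully polynomial-time approximation scheme (FPTAS) for assortment planning under pairwise fairness constraints. They also gave one for its dual separation problem, assortment planning with fixed costs. We give short, independent proofs of both results. The first uses no duality, separation oracle or approximate ellipsoid argument, and returns an exactly fair policy on at most $n$ assortments. The second uses one rounding and the standard knapsack recursion, and lowers the running time from $O(n^6K^4/\varepsilon^2)$ to $O(n^2K^4/\varepsilon^2)$. Both rest on the fact that an item does best when it is shown alone.

## 1. Results and background

### The problems

There are $n$ items and a display limit $K\in[n]$. Item $i$ has a weight $w_i$, a revenue $r_i$ and outcome coefficients $a_i,b_i$. Each ordered pair of distinct items has a tolerance $\delta_{ij}$. All these data are nonnegative rationals. We write $x(S)=\sum_{i\in S}x_i$ for a vector $x$ indexed by items, and fix a rational $\varepsilon\in(0,1)$.

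Let $\mathcal S$ be the family of nonempty sets of at most $K$ items, and let $D_0(S)=1+w(S)$ be the multinomial logit denominator. For a positive function $D$ on $\mathcal S$ and $p\in\mathbb R^{\mathcal S}$, define the revenue and the outcome of item $i$ by

$$
R^D(p)=\sum_{S}p(S)\sum_{i\in S}\frac{r_iw_i}{D(S)},
\qquad
O_i^D(p)=\sum_{S\ni i}p(S)\Big(\frac{a_iw_i}{D(S)}+b_i\Big).
$$

Let $\mathrm{FAIR}(D)$ be the linear program

$$
\max R^D(p)\quad\text{subject to}\quad p\ge0,\quad \sum_Sp(S)\le1,\quad O_i^D(p)-O_j^D(p)\le\delta_{ij}\ \ (i\ne j).
$$

The fair assortment planning problem of Chen, Golrezaei and Susan [CGS] is $\mathrm{FAIR}(D_0)$. Call its optimal value $\mathrm{OPT}$.

**Theorem A.** *In time polynomial in the input length and $1/\varepsilon$, one can compute a feasible solution of $\mathrm{FAIR}(D_0)$ that has revenue at least $(1-\varepsilon)\mathrm{OPT}$ and is supported on at most $n$ sets.*

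In the *fixed-cost problem*, each item has a weight $w_i\ge0$ and two rationals $\alpha_i,c_i$ that are not both negative. Put

$$
u_i(W)=\frac{\alpha_i}{1+W}-c_i,\qquad f(S)=\sum_{i\in S}u_i(w(S)),\qquad F=\max_{|S|\le K}f(S).
$$

Here the empty set is allowed. Taking $\alpha_i=r_iw_i$ gives assortment planning with fixed costs of arbitrary sign.

The separation problem SUB-DUAL of [CGS] is also a special case. There $\alpha_i=(r_i-a_i\pi_i)w_i$ and $c_i=b_i\pi_i$, where $\pi_i=\sum_{j\ne i}(z_{ij}-z_{ji})$ for dual variables $z$. If $\pi_i\ge0$ then $c_i\ge0$, and otherwise $\alpha_i\ge0$.

**Theorem B.** *With $O(n^2K^4/\varepsilon^2)$ arithmetic operations and comparisons, on numbers of polynomial length, one can compute a set $S$ with $|S|\le K$ and $f(S)\ge(1-\varepsilon)F$.*

### What was known

The existence of both schemes is the main result of [CGS, Theorems 2, 4 and 5]. They obtain Theorem A with support $O(n^2)$. For SUB-DUAL they obtain an FPTAS in time $O(n^6K^4/\varepsilon^2)$ and a $1/2$-approximation in time $O(n^5\log n+n^4K^2)$. Their proof has five stages:

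1. Reduce the fair problem to SUB-DUAL by running the ellipsoid method on the dual with an approximate separation oracle.
2. Write SUB-DUAL as a continuum of knapsack problems indexed by a capacity $W$, and cut the $W$-axis into $O(n^3)$ "well-behaving" intervals.
3. Track the optimal basis of the knapsack relaxation through each interval to get a $1/2$-approximation. This takes a five-part argument and six auxiliary lemmas.
4. Rescale the utilities by that approximation, which varies with $W$, and subdivide again.
5. Run a dynamic program on each piece.

I know of no other proof in this generality. Kunnumkal, Rusmevichientong and Topaloglu [KRT] gave a $1/2$-approximation and a PTAS for nonnegative fixed costs without a display limit. Lu, Sahin and Wang [LSW] study minimum-exposure constraints; as reported in [CGS], their FPTAS covers only nonpositive fixed costs. Deng, Li and Liu [DLL] give a compact formulation with $O(n)$ support for constraints on market shares. It does not track display probabilities, which enter here through the $b_i$.

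### What is new

The contribution is the two proofs, together with the improved support and time bounds. Each proof has one new step.

* For Theorem A, a small amount of probability on singletons repairs rounding errors *exactly*, even when all $\delta_{ij}=0$. We can therefore round the primal problem and solve it directly. The five stages above are not used.
* For Theorem B, the best singleton value bounds the utility of every item that fits, at every $W$. One rounding scale therefore serves for all $W$. This replaces the partitions and basis tracking of stages 2–4.

The other ingredients are standard. Guessing a logit denominator and rounding the weights appears, for example, in [DGZ]. Writing a dynamic program as a flow is classical [MRC]. Parametrizing by total weight is from [KRT]. Profit scaling and the knapsack recursion are from [IK, CKPP]. Enumerating the points at which monotone rounded profits change is from Holzhauser and Krumke [HK], and is also used in [CGS].

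We use one external result, as does [CGS]: an optimal vertex of an explicitly given rational linear program with a nonempty bounded feasible region can be found in polynomial time (Khachiyan; see [S]).

## 2. Proof of Theorem A

### Changing the denominators

Call $D$ *admissible* if $D(S)\ge D(\{i\})=1+w_i$ whenever $i\in S\in\mathcal S$. The function $D_0$ is admissible.

**Lemma 1 (repair by singletons).** *Let $0<\eta<1$ and $\gamma=1-\eta$. Let $D,E$ be admissible, with $\gamma\le D(S)/E(S)\le1/\gamma$ for all $S$. For every $p$ feasible for $\mathrm{FAIR}(D)$ there is a $q$ feasible for $\mathrm{FAIR}(E)$, using only singletons and sets in the support of $p$, such that*

$$R^E(q)\ge(1-4K\eta)\,R^D(p).$$

*Proof.* Comparing term by term gives

$$R^E(p)\ge\gamma R^D(p),\qquad \gamma O_i^D(p)\le O_i^E(p)\le O_i^D(p)/\gamma .$$

Let $m_i=a_iw_i/(1+w_i)+b_i$. This is the outcome of item $i$ when it is shown alone, under either $D$ or $E$. Let $y_i=\sum_{S\ni i}p(S)$. Then $\sum_i y_i\le K$, and admissibility gives $O_i^D(p)\le m_iy_i$. Hence

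$$0\ \le\ O_i^D(p)-\gamma O_i^E(p)\ \le\ (1-\gamma^2)\,O_i^D(p)\ \le\ 2\eta\, y_i m_i .$$

We can thus write $O_i^D(p)-\gamma O_i^E(p)=\lambda_im_i$ with $0\le\lambda_i\le2\eta y_i$, taking $\lambda_i=0$ if $m_i=0$. Let $e_i$ be the unit mass on $\{i\}$, and set

$$q=\frac{\gamma p+\sum_i\lambda_ie_i}{1+2K\eta}.$$

Then $q\ge0$, and its total mass is at most $1$ because $\sum_i\lambda_i\le 2K\eta$. The singleton $\{i\}$ contributes only to the outcome of item $i$, so

$$O_i^E(q)=\frac{\gamma O_i^E(p)+\lambda_im_i}{1+2K\eta}=\frac{O_i^D(p)}{1+2K\eta}\qquad\text{for every }i.$$

All outcomes have shrunk by the same factor. Since $\delta_{ij}\ge0$, the fairness constraints still hold. Finally,

$$R^E(q)\ge\frac{\gamma^2}{1+2K\eta}\,R^D(p)\ge(1-4K\eta)\,R^D(p),$$

because $(1-4K\eta)(1+2K\eta)\le1-2K\eta\le\gamma^2$. ∎

### Rounding

Number the items so that $w_1\ge\dots\ge w_n$. Put $N=\lceil8K^2/\varepsilon\rceil$ and $\eta=K/N$, so that $4K\eta\le\varepsilon/2$.

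In a set $S$ with heaviest item $h=\min S$, round every weight up to a multiple of $w_h/N$. Formally, for $h\le i$ let $s_{hi}=\lceil Nw_i/w_h\rceil\in\{0,\dots,N\}$, with $s_{hi}=0$ if $w_h=0$. Define

$$D_1(S)=1+\frac{w_h}{N}\sum_{i\in S}s_{hi},\qquad h=\min S.$$

The weight $w_h$ is unchanged, and each other weight grows by at most $w_h/N$. So $D_1=D_0$ on singletons, and

$$D_0(S)\le D_1(S)\le D_0(S)+Kw_h/N\le(1+\eta)D_0(S).$$

In particular $D_1$ is admissible. Since $1+\eta\le1/(1-\eta)$, Lemma 1 applies to $D_0$ and $D_1$ in either order.

**Lemma 2.** *An optimal solution of $\mathrm{FAIR}(D_1)$, listed by its support, can be computed in time polynomial in the input length and $N$.*

*Proof.* Build a directed graph with a source, a sink, and a vertex for each integer tuple $(h,T,i,k,t)$ with

$$1\le h\le i\le n,\qquad 1\le k\le K,\qquad 0\le t\le T\le KN.$$

Such a vertex describes a set being listed in increasing order. The set has first item $h$ and will have rounded total $T$. Its $k$-th item is $i$, and its rounded total so far is $t$. Include the following arcs whenever both ends exist:

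$$
\begin{aligned}
\text{source}&\to(h,T,h,1,s_{hh}),\\
(h,T,i,k,t)&\to(h,T,j,k+1,t+s_{hj})\qquad(j>i),\\
(h,T,i,k,T)&\to\text{sink}.
\end{aligned}
$$

The graph is acyclic and has $O(n^3K^3N^2)$ arcs. Reading off third coordinates is a bijection from source–sink paths to $\mathcal S$. Every tuple on the path of $S$ satisfies $1+w_hT/N=D_1(S)$.

Let each unit of flow entering $(h,T,i,k,t)$ earn

$$\text{revenue }\ \frac{r_iw_i}{1+w_hT/N}\qquad\text{and, for item }i,\text{ outcome }\ \frac{a_iw_i}{1+w_hT/N}+b_i .$$

These earnings are linear in the arc flows. If we send $p(S)$ units along the path of each $S$, the flow has value $\sum_Sp(S)$, revenue $R^{D_1}(p)$ and outcomes $O_i^{D_1}(p)$.

Conversely, every nonnegative source–sink flow in an acyclic graph arises in this way. To recover $p$, repeatedly take a source–sink path of positive arcs and subtract its smallest arc flow along it. Each step empties an arc, so there are polynomially many steps.

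It therefore suffices to maximize revenue over flows of value at most $1$ whose outcomes satisfy the fairness constraints, and then decompose the optimal flow. This is a linear program of polynomial size. ∎

### The algorithm

Compute an optimal solution $p_1$ of $\mathrm{FAIR}(D_1)$ by Lemma 2. Restrict the original program $\mathrm{FAIR}(D_0)$ to the singletons and the support of $p_1$. Return an optimal vertex $p$ of this restricted program.

The running time is polynomial, and $p$ is feasible for $\mathrm{FAIR}(D_0)$ by construction.

*Revenue.* Lemma 1, applied to an optimal solution of $\mathrm{FAIR}(D_0)$, gives $R^{D_1}(p_1)\ge(1-\varepsilon/2)\mathrm{OPT}$. Applied to $p_1$ in the other direction, it gives a feasible solution of the restricted program with revenue at least $(1-\varepsilon/2)R^{D_1}(p_1)$. Hence

$$R^{D_0}(p)\ge(1-\varepsilon/2)^2\,\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$

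*Support.* Suppose $p$ had more than $n$ positive coordinates. Then some nonzero vector $g$ supported on them would solve the $n$ homogeneous equations

$$\sum_Sg(S)=0,\qquad O_i^{D_0}(g)=O_1^{D_0}(g)\quad(2\le i\le n).$$

Both $p+\sigma g$ and $p-\sigma g$ would be feasible for small $\sigma>0$, so $p$ would not be a vertex. This proves Theorem A. ∎

## 3. Proof of Theorem B

If $\alpha_i\ge0$, then $u_i$ is nonincreasing. If $\alpha_i<0$, then $c_i\ge0$ and $u_i$ is never positive. In both cases,

$$u_i(W)>0\ \text{ and }\ 0\le W'\le W\quad\Longrightarrow\quad u_i(W')\ge u_i(W).\tag{1}$$

Let $M=\max_iu_i(w_i)$ be the best value of a singleton, so $M\le F$. Taking $W'=w_i$ in (1) gives

$$u_i(w(S))\le\max\{M,0\}\qquad\text{whenever } i\in S.\tag{2}$$

If $M\le0$, the empty set is therefore optimal. Assume $M>0$.

**Rounding.** Put $L=\lceil K/\varepsilon\rceil$ and $\theta=M/L$, so that $K\theta\le\varepsilon F$. For $W\ge0$ define

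$$v_i(W)=\#\{\ell\in\{1,\dots,L\}:\ u_i(W)\ge\ell\theta\}.$$

Each of the $nL$ conditions $u_i(W)\ge\ell\theta$ holds for all $W\ge0$, for none, or exactly on an interval $[0,B]$ with $B=\alpha_i/(c_i+\ell\theta)-1$. Evaluate the vector $v(W)$ at each such endpoint $B$, and at one point $W\ge0$ beyond all of them. This gives a list of at most $nL+1$ vectors. The list contains every value of $v(W)$, because moving $W$ up to the nearest endpoint $B\ge W$ changes no condition, and no condition changes beyond the last endpoint.

**Algorithm.** For each listed vector $v$, each $k\in\{0,\dots,K\}$ and each $t\in\{0,\dots,KL\}$, find a set of least weight, if one exists, among those with

$$S\subseteq\{i:v_i\ge1\},\qquad |S|=k,\qquad \sum_{i\in S}v_i=t .$$

Among all sets found, return one with the largest $f$.

**Correctness.** Let $S^*$ be optimal, and put $W=w(S^*)$, $v=v(W)$ and $t=\sum_{i\in S^*}v_i$. For $i\in S^*$, (2) gives $u_i(W)\le L\theta$, and so $u_i(W)\le\theta(v_i+1)$. Summing gives $F\le\theta t+K\theta$.

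Let $P=\{i\in S^*:v_i\ge1\}$. This set is a candidate for the triple $(v,|P|,t)$, so the set $S$ found for that triple has $w(S)\le w(P)\le W$. Each $i\in S$ has $u_i(W)\ge\theta v_i>0$, and hence $u_i(w(S))\ge\theta v_i$ by (1). Therefore

$$f(S)\ge\theta t\ge F-K\theta\ge(1-\varepsilon)F.$$

**Running time.** Fix $v$. Let $A_j(k,t)$ be the least weight of a candidate for $(v,k,t)$ contained in $\{1,\dots,j\}$, or $\infty$ if there is none. Then $A_0(0,0)=0$, all other values of $A_0$ are infinite, and

$$A_j(k,t)=\min\{A_{j-1}(k,t),\ A_{j-1}(k-1,t-v_j)+w_j\},$$

where the second term is omitted if $v_j=0$. The table has $O(nK^2L)$ entries. Computing $v$ takes $O(nL)$ operations. Tracing back and evaluating each of the $O(K^2L)$ sets takes $O(n)$ operations.

Over all listed vectors, the total is $O(n^2K^2L^2)=O(n^2K^4/\varepsilon^2)$. The finite table entries are sums of input weights, and the other numbers come from the explicit formulas above, so all have polynomial length. ∎

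## 4. Comparison with the original statements

**The interval form.** Theorems 4 and 5 of [CGS] are stated for one well-behaving interval $I$ at a time. Their benchmark is $\max_{W\in I}\mathrm{KP}(W,K)$, where

$$\mathrm{KP}(W,K)=\max\Big\{\sum_{i\in S}u_i(W):\ w(S)\le W,\ |S|\le K\Big\}.$$

Dropping the items with $u_i(W)\le0$ from $S$ and applying (1) shows that $\mathrm{KP}(W,K)\le F$. So the one set returned by Theorem B meets the $(1-\varepsilon)$ guarantee for all intervals at once. Its total running time is within the $O(n^3K^4/\varepsilon^2)$ that their FPTAS spends on a single interval.

**The $1/2$-approximation.** Take $\varepsilon=1/2$ in either theorem. Theorem B then uses $O(n^2K^4)$ operations. Since $K\le n$, this is within their total bound $O(n^5\log n+n^4K^2)$ for SUB-DUAL.

**Scope.** Theorem A covers every instance of their Problem (FAIR), including pair-specific tolerances and outcomes normalized by quality scores. We have not reproved their NP-hardness result or their exact algorithm for the case $b=0$. We make no claim about the variant with several simultaneous outcome metrics that they mention in a footnote. The flow program in Lemma 2 is polynomial but large, and we do not claim that it beats column generation in practice.
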